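\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lem}[proposition]{Lemma}
\newtheorem{cor}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Invariant measure and Mahler measure]
{Invariant measure of linear recurrences modulo one and Mahler measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear recurrence with real coefficients, taken modulo one, defines a
discontinuous map of the $m$-dimensional cube. We prove that if its
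characteristic polynomial is hyperbolic and has Mahler measure greater than
$3e$, then almost every orbit is distributed according to one and the same
invariant measure, which is exponentially mixing. For an expanding polynomial
the bound $2+e$ suffices, and the measure is equivalent to the Lebesgue measure.
The bounds depend neither on $m$ nor on the distance of the roots from the unit
circle. For rotational beta expansions with collinear digits, this replaces the
condition $\beta>2$ of Akiyama and Caalim by $\beta^m>2+e$, and their covering
hypothesis by surjectivity.
\end{abstract}

\maketitle

\section{Introduction}

Let $f(z)=z^m+a_{m-1}z^{m-1}+\dots+a_0$ be a polynomial with real coefficients,
and let $c\in\R$. Write $\langle t\rangle=t-\lfloor t+1/2\rfloor$. On the cube
$\X=[-1/2,1/2)^m$ consider the map
\begin{equation}\label{T}
T(x_1,\dots,x_m)=\bigl(x_2,\dots,x_m,
\langle c-a_0x_1-\dots-a_{m-1}x_m\rangle\bigr).
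\end{equation}
The integer subtracted in the last coordinate is the {\it digit} of $x$.
Using another unit interval, such as $[0,1)$, amounts to a change of $c$.
We call $f$ {\it hyperbolic} if it has no root of modulus one, and
{\it expanding} if all its roots have modulus greater than one. Its
{\it Mahler measure} is
$$
M=M(f)=\prod_{f(\alpha)=0}\max\{1,|\alpha|\},
$$
with roots counted by multiplicity. If $f$ is expanding, then $M=|a_0|$.

For $m=1$ this family contains the beta transformation, for which R\'enyi
\cite{Renyi} found an absolutely continuous invariant probability measure
(ACIM) equivalent to the Lebesgue measure. For $m=2$ it contains the sawtooth
maps \cite{Chernov92}, and the expansions of complex numbers with integer digits
due to Scheicher and Surer (see \cite{AC}). If $f$ is hyperbolic with integer
coefficients and $a_0\ne0$, then $T$ is an affine map of the torus, and Fourier
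series show that it is mixing. With real coefficients the map is discontinuous,
and it can have several attractors.

General theory gives finiteness. In the expanding case there are finitely many
ergodic ACIM's \cite{Buzzi,Saussol,Tsujii}, and there are corresponding results
for piecewise hyperbolic maps under further hypotheses \cite{Chernov99,BG}.
Uniqueness is a separate question. The criteria for it that we know in arbitrary
dimension ask for strong expansion in every direction; see for instance
\cite{LLVZ}, where the bound is $1+\sqrt m$. Akiyama and Caalim \cite{AC0,AC}
studied the {\it rotational beta transformation}, which is the map
$z\mapsto\beta Rz$, with $\beta>1$ and $R\in O(m)$, reduced modulo a lattice to
a fundamental parallelepiped $\mathcal P$. They assume a property (S), which
says that the preimages of each point become sufficiently dense. From Bang's
plank theorem \cite{Bang} they derive a unique ACIM, equivalent to the Lebesgue
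measure, for $\beta\ge m+1$. They lower the bound to $\beta>2$ when the digits
are {\it collinear}, that is, when
\begin{equation}\label{Col}
\beta R\,\mathcal P\subset\bigcup_{j\in\Z}(\mathcal P+j\eta)
\end{equation}
for a lattice vector $\eta$ \cite[Theorem 1.4]{AC}. Even this bound requires the
volume to be expanded by $2^m$.

We show that for the maps \eqref{T} a fixed amount of volume expansion along the
unstable space is enough, however it is shared among the directions.
Contracting directions are allowed as well. Throughout, $e=2.718\ldots$.

\begin{theorem}\label{Hyp}
Let $f$ be hyperbolic with $M(f)>3e$. Then $T$ has an invariant probability
measure $\mu$ with the following properties.
\begin{itemize}
\item[(i)] For Lebesgue almost every $x\in\X$, the measures
$\frac1n\sum_{i=0}^{n-1}\delta_{T^ix}$ converge weakly to $\mu$. Thus $\mu$ is
the only physical measure of $T$.
\item[(ii)] There is $\rho<1$ such that for all Lipschitz functions
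$\varphi,\psi$,
$$
\int\psi\cdot\varphi\circ T^n\,d\mu=\int\psi\,d\mu\int\varphi\,d\mu+O(\rho^n).
$$
\end{itemize}
\end{theorem}

In the expanding case the constant is smaller and the conclusion is stronger.

\begin{theorem}\label{Exp}
Let $f$ be expanding with $|a_0|>2+e$. For every nonempty open set $U\subset\X$
we have $T^n(U)=\X$ for all large $n$. The map $T$ has a unique ACIM $\mu$. It is
exact, it satisfies {\rm(i)} and {\rm(ii)}, and its density is bounded below on
$\X$ by a positive constant.
\end{theorem}

We will see that a surjective rotational beta transformation with collinear
digits has the form \eqref{T}. This gives a necessary and sufficient condition.

\begin{cor}\label{Rot}
Consider a rotational beta transformation in $\R^m$ which satisfies \eqref{Col},
and let $\beta>(2+e)^{1/m}$. It has an ACIM equivalent to the Lebesgue measure if
and only if its image has full measure in $\mathcal P$. In that case the ACIM is
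unique and exact.
\end{cor}

For $m\ge3$ this contains \cite[Theorem 1.4]{AC}, and the bound on $\beta$ tends
to $1$ as $m$ grows. Here are two further consequences.

\begin{cor}\label{Ex}\
\begin{itemize}
\item[(a)] Let $\zeta\in\C\setminus\R$ and $|\zeta|>\sqrt{2+e}=2.172\ldots$.
The map $z\mapsto\zeta z$ modulo $\Z+\overline\zeta\Z$ on
$\{x-\overline\zeta y\mid x,y\in[0,1)\}$ has a unique ACIM, and it is equivalent
to the Lebesgue measure.
\item[(b)] Let $f$ be hyperbolic with $M(f)>3e$, and let $a_0$ be a nonzero
integer. Then the Lebesgue measure is invariant and exponentially mixing for
$T$.
\end{itemize}
\end{cor}

For the map in (a), the bound of \cite[Corollary 1.5]{AC} is $2$ when
$\arg\zeta$ is near $\pi/2$, but tends to infinity as $\arg\zeta$ approaches $0$
or $\pi$. Part (b) with $a_0=\pm1$ concerns sawtooth maps of any dimension. In
the plane their ergodicity is known without a bound on $M$ \cite{Chernov92}.

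\begin{rem}\label{Best}
The thresholds have the right order. Take $f=z^m-a$ with $a>1$, and $c=0$. Then
$T^m$ is the product of $m$ copies of $S(x)=\langle ax\rangle$. If $a<2$, then
$S$ has no ACIM equivalent to the Lebesgue measure \cite[Remark 1.3]{AC}, and so
neither has $T$. Hence the best bound in Corollary \ref{Rot} lies between
$2^{1/m}$ and $(2+e)^{1/m}$. If $a\le\sqrt2$, then $S$ is ergodic for its ACIM
but $S^2$ is not \cite[Remark 1.7]{AC}, so $S$ exchanges two disjoint sets
$Y_0,Y_1$ of positive measure. For $m=3$ the map $T$ exchanges
$Y_0\times Y_1\times Y_0$ and $Y_1\times Y_0\times Y_1$, and permutes the other
six products. Thus $3e$ cannot be replaced by a number below $\sqrt2$. We do not
determine the best constants.
\end{rem}

\begin{rem}
Hyperbolicity cannot be dropped: for $f=(z-1)(z-a)$ with $a\in\Z$ and $c=0$, the
quantity $x_2-ax_1\bmod1$ is conserved. The form \eqref{T} is also needed, as one
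sees from the product of $S\times S$, where $a\le\sqrt2$, with a strongly
expanding map. We make no claim about rotational beta transformations whose
digits are not collinear.
\end{rem}

The argument of \cite{AC} follows the largest hole and loses a constant factor at
each step. We cannot afford this when the roots are close to the unit circle.
In \S\ref{Chords} we treat many steps at once. A volume count shows that orbits
can avoid planks around the discontinuities on average over time, and convexity
turns this into avoidance at every time. In this way any small unstable disc
contains an orbit which ends up near the center of $\X$. There we have room to
form combinations $z-y+y'$ of three orbits, and in \S\ref{PExp} and \S\ref{PHyp}
these connect all orbits that stay near the center. The passage to measures is
prepared in \S\ref{Coupling}.

\section{Long chords of a convex body and avoidance of planks}\label{Chords}

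From now on $f$ is hyperbolic and $M>1$. Let $A$ be the companion matrix of $f$,
let $b=(0,\dots,0,1)$, and put $\ell(x)=x_m$. Then $Tx=Ax+(c-d)b$, where $d$ is
the digit of $x$. Write $\R^m=V\oplus E$, with $V$ the unstable and $E$ the
stable space of $A$, and write $h=h_V+h_E$ accordingly. Put $u=\dim V$. Negative
powers of $A$ are taken on $V$, where $|\det A|_V|=M$. We use the Euclidean norm,
and fix $C_0\ge1$ and $\theta\in(0,1)$ with
\begin{equation}\label{Rate}
|A^{-n}h_V|\le C_0\theta^n|h|,\qquad |A^nh_E|\le C_0\theta^n|h|\qquad(n\ge0).
\end{equation}
For $n\in\Z$ let $\ell_n$ be the functional $v\mapsto\ell(A^nv)$ on $V$.
Any $u$ consecutive $\ell_n$ form a basis of $V^*$. Indeed, if
$\ell_1,\dots,\ell_u$ vanish at $v$, then so do all $\ell_n$ with $n\ge1$, by the
Cayley--Hamilton theorem. Hence $A^mv=(\ell_1(v),\dots,\ell_m(v))=0$ and $v=0$.

A {\it path} is a sequence $(y_n)$ in $\R^m$, indexed by an interval of integers,
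such that
$$
y_{n+1}-Ay_n\in(c+\Z)b.
$$
Along a path the coordinates are shifted by one place at each step. A path which
lies in $\X$ is an orbit of $T$. If $z,y,y'$ are paths, then so is $z-y+y'$.

Paths can be {\it glued}. Let $y$ end and $y'$ begin at time $k$, with mismatch
$h=y'_k-y_k$. Then
\begin{equation}\label{Glue}
y_n+A^{n-k}h_V\quad(n\le k),\qquad y'_n-A^{n-k}h_E\quad(n\ge k)
\end{equation}
is a single path. The correction at time $n$ is at most $C_0\theta^{|n-k|}|h|$,
and before time $k$ it lies in $V$. If there are two junctions, we add the two
corrections.

We begin with convex geometry. For a compact convex set $B\subset\R^N$, let
$W(B)$ be the set of $w\in[0,\infty)^N$ for which there are functions
$t_1,\dots,t_N$ with
$$
\bigl(t_n(\eps_1,\dots,\eps_{n-1})+w_n\eps_n\bigr)_{n=1}^N\in B
\qquad\text{for all }\eps\in[-1,1]^N.
$$
No regularity is required of the $t_n$. If $w\in W(B)$, then $B$ is not covered
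by open coordinate planks of widths $2w_1,\dots,2w_N$, even when the $n$-th plank
may be placed after the first $n-1$ coordinates of our point have been chosen.

\begin{lem}\label{Tree}
The set $W(B)$ is convex, and $\vol W(B)=2^{-N}\vol B$.
\end{lem}

This is iterated Steiner symmetrization, and a continuous form of order
shattering \cite{ARS}. The idea of eliminating a choice by passing to long chords
comes from vector balancing \cite{Ban,GFL}.

\begin{proof}
Convexity follows by averaging the functions $t_n$. The formula is clear for
$N=1$. For $N>1$ and $r\ge0$, let $B_r\subset\R^{N-1}$ be the set of points over
which $B$ has a chord of length at least $2r$ in the last direction. It is compact
and convex, and $(w',r)\in W(B)$ if and only if $w'\in W(B_r)$. By induction,
$$
\vol W(B)=2^{1-N}\int_0^\infty\vol B_r\,dr=2^{-N}\vol B.\qedhere
$$
\end{proof}

The Mahler measure enters in the next lemma. It plays a similar role in the data
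rate theorem of control theory \cite{NE}, and in the work of Dubbini and Monge
\cite{DM} on finite linear recurrences modulo one.

\begin{lem}\label{Bump}
Let $s>e/(2M)$. There are an integer $N$, a bounded map $v:[-1,1]^{\Z}\to V$,
numbers $w_n,s_n\ge0$, and odd functions $t_n(\eps)$ depending only on the
$\eps_j$ with $j<n$, such that
\begin{equation}\label{One}
|\ell_n(v(\eps))-t_n(\eps)-w_n\eps_n|\le s_n\qquad(n\in\Z),
\end{equation}
and $\sum w_n=1/2$, $\sum s_n<s$. Moreover $w_n=s_n=0$ for $n>N$, while for
$n\le0$ we have $w_n=0$, $t_n=0$ and $s_n=O(\theta^{|n|})$.
\end{lem}

\begin{proof}
Consider
$$
B=\{(\ell_1(v),\dots,\ell_N(v))\mid v\in V,\ |v|\le1\}+[-1,1]^N.
$$
The last $u$ functionals map the unit ball of $V$ onto a set of volume
$\gamma M^{N-u}$, where $\gamma>0$ does not depend on $N$. Over each point of this
set, $B$ contains a cube of side $2$ in the first $N-u$ coordinates. Therefore
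$\vol B\ge\gamma(2M)^{N-u}$.

Fix $M'$ with $e/(2s)<M'<M$. The simplex $\{w\ge0,\ \sum w_n\le NM'/e\}$ has
volume $(NM'/e)^N/N!\le (M')^N$. By Lemma \ref{Tree}, for large $N$ there is
$w\in W(B)$ with $\sum w_n>NM'/e$. Thus we find $v(\eps)$ in the unit ball,
depending only on $\eps_1,\dots,\eps_N$, such that \eqref{One} holds with $s_n=1$
for $1\le n\le N$. The inequality is preserved when we replace $v$ and the $t_n$
by their odd parts, such as $(v(\eps)-v(-\eps))/2$.

For $n>N$ put $t_n=\ell_n\circ v$ and $w_n=s_n=0$. For $n\le0$ put $t_n=0$,
$w_n=0$ and $s_n=\|\ell_n\|$. Now $\sum s_n=N+O(1)$. Divide $v,t_n,w_n,s_n$ by
$2\sum w_n$. Then $\sum s_n\le(1+O(1/N))\,e/(2M')$, which is less than $s$ for
large $N$.
\end{proof}

Given $s$, we put
$$
K=\{v\in V\mid |\ell_n(v)|\le s\text{ for all }n\le0\}.
$$
This is a bounded set containing $0$.

\begin{proposition}\label{Steer}
Let $e/(2M)<s<1/2$ and $p\in\R^m$.
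\begin{itemize}
\item[(a)] There is a path $(y_n)_{n\ge0}$ with $y_0\in p+K$ and
$|\ell(y_n)|\le s$ for all $n\ge1$.
\item[(b)] For each $\delta>0$ there is a path $(y_n)_{n\ge0}$ with $y_0\in p+V$
and $|y_0-p|<\delta$, such that $|\ell(y_n)|<1/2$ for all $n\ge1$ and
$|\ell(y_n)|\le s$ for all large $n$.
\end{itemize}
\end{proposition}

\begin{proof}
We superpose the time shifts of Lemma \ref{Bump}. Let
$(\sigma^k\eps)_j=\eps_{j+k}$, take weights $g_k\in(0,1]$ for $k\in\Z$, and put
$$
v^*(\eps)=\sum_{k>-N}g_kA^{-k}v(\sigma^k\eps),\qquad
t^*_n(\eps)=\sum_{-N<k<n}g_k\,t_{n-k}(\sigma^k\eps).
$$
The first series converges by \eqref{Rate}. The function $t_n^*$ is odd and
depends only on the $\eps_j$ with $j<n$. Put also
$$
W_n=\sum_jg_{n-j}w_j\le\frac12,\qquad S_n=\sum_jg_{n-j}s_j<s.
$$
We set $\eps_n=0$ for $n\le0$. Summing \eqref{One} gives
\begin{equation}\label{All}
|\ell_n(v^*(\eps))-t_n^*(\eps)-W_n\eps_n|\le S_n\qquad(n\in\Z).
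\end{equation}
Here we use that for $n\ge1$, every $k$ with $w_{n-k}\neq0$ satisfies $k>-N$.
For $n\le0$ oddness gives $t_n^*(\eps)=0$. Hence $v^*(\eps)\in K$.

Starting with $p_0=p$, we choose a path $(p_n)$ and $\eps_1,\eps_2,\dots$
recursively. At step $n$ the value $t^*_n(\eps)$ is already determined. Choose
$p_n\in Ap_{n-1}+(c+\Z)b$ with $|\ell(p_n)+t_n^*(\eps)|\le1/2$, and then
$\eps_n\in[-1,1]$ with
$$
|\ell(p_n)+t_n^*(\eps)+W_n\eps_n|\le\frac12-W_n.
$$
When all choices have been made, put $y_n=p_n+A^nv^*(\eps)$. This is a path, and
\eqref{All} shows that
$$
|\ell(y_n)|\le\frac12-W_n+S_n\qquad(n\ge1).
$$

For (a), take $g_k=1$ for all $k$. For (b), choose $\alpha>0$ so small that
$\sum_js_je^{\alpha|j|}<e^{-\alpha N}/2$, and take
$g_k=\min\{1,e^{\alpha(k-k_0)}\}$. Then
$$
S_n\le g_n\sum_js_je^{\alpha|j|}<\frac{g_ne^{-\alpha N}}2\le W_n,
$$
and $W_n=1/2$ for $n\ge k_0+N$. Finally $\sup_\eps|v^*(\eps)|\to0$ as
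$k_0\to\infty$, by dominated convergence.
\end{proof}

\section{Coupling of convex pieces}\label{Coupling}

In this section we reduce the statements on measures to a geometric property.
We use the usual scheme of a growth lemma followed by a coupling
\cite{Chernov99,Young}. That the complexity of the cuts is subexponential for
maps of this kind goes back to Buzzi \cite{Buzzi}. Convexity makes the proof
short, so we give it in full.

A {\it $\delta$-disc} is an open ball of radius $\delta$ in a translate of $V$.
Define the following property.
\begin{itemize}
\item[(C)] For each $\delta>0$ there is a $u$-dimensional cube $Q\subset V$ such
that for each $\eps>0$ there are $N\ge1$ and $y\in\R^m$ as follows. Every
$\delta$-disc in $\X$ contains a parallelepiped on which the first $N$ digits are
constant, and whose image under $T^N$ is $y+h+Q$ for some $h\in E$ with
$|h|\le\eps$.
\end{itemize}

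\begin{proposition}\label{Measure}
If {\rm(C)} holds, then $T$ has an invariant probability measure $\mu$ which
satisfies {\rm(i)} and {\rm(ii)}. If in addition $f$ is expanding, then $\mu$ is
the unique ACIM, and it is exact.
\end{proposition}

A {\it piece} is a $u$-dimensional convex set $F\subset\X$ lying in a translate
of $V$. We write $\lambda_F$ for the $u$-dimensional Lebesgue measure on $F$,
$|F|$ for its volume, and $|\partial F|$ for its surface area (which is $2$ if
$u=1$). A {\it family} is a finite formal sum $\nu=\sum c_i\lambda_{F_i}$ with
$c_i\ge0$. We also regard it as a measure, with mass $|\nu|$, and put
$$
Z(\nu)=\sum c_i|\partial F_i|.
$$
The image $T^n\nu$ is again a family: cut each piece according to the first $n$
digits, discard the null parts, apply $T^n$, and divide the coefficients by
$M^n$.

We recall that surface area is monotone on convex sets, that a hyperplane section
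of $F$ has area at most $|\partial F|/2$, and that $F$ contains a disc of radius
$|F|/|\partial F|$. By the second fact, if a linear functional $L$ does not vanish
identically on $V$, then
\begin{equation}\label{Slab}
\nu\{x\mid |L(x)-\tau|\le t\}\le C_L\,t\,Z(\nu)\qquad(\tau\in\R,\ t>0).
\end{equation}
This applies to $\ell\circ A$ and to the coordinates, whose restrictions to $V$
are among the $\ell_n$.

\begin{lem}\label{Growth}
After increasing $\theta<1$ if necessary, there is $C_1$ such that
$Z(T^n\nu)\le C_1\theta^nZ(\nu)+C_1|\nu|$ for all families $\nu$ and all $n\ge0$.
\end{lem}

\begin{proof}
There are finitely many digits on $\X$. So the cuts made at step $j$ lie in
finitely many level sets of $\ell\circ A^j$. On every translate of $V$ these are
parallel hyperplanes, at mutual distances at least some fixed $\gamma_j>0$. The
area of parallel sections of a piece $F$ is unimodal, by Brunn's theorem. Setting
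the largest section aside, we see that these cuts have total area at most
$|\partial F|/2+|F|/\gamma_j$. Hence the parts of $F$ determined by $n$ digits
have total surface area at most $(n+1)|\partial F|+C(n)|F|$.

On $V$ the map $A^n$ multiplies surface areas by at most $M^n\|A^{-n}\|$. Thus
$$
Z(T^n\nu)\le\|A^{-n}\|\bigl((n+1)Z(\nu)+C(n)|\nu|\bigr).
$$
Choose $n$ with $(n+1)\|A^{-n}\|\le1/2$ and iterate.
\end{proof}

Put $Z_0=2C_1$, and call a family {\it proper} if $|\nu|=1$ and $Z(\nu)\le Z_0$.
All sufficiently late images of a family of mass one are proper. We fix one
proper family $\nu_0$. Put $\delta=1/(2Z_0)$, and call a piece {\it good} if it
contains a $\delta$-disc. In a proper family the other pieces have mass at most
$\delta Z_0=1/2$. So if $\omega$ is an upper bound for the volumes of all pieces,
a proper family satisfies
\begin{equation}\label{Good}
\sum_{F_i\text{ good}}c_i\ge\frac1{2\omega}.
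\end{equation}

\begin{proof}[Proof of Proposition \ref{Measure}]
Let $\Phi$ be the set of Borel functions with $|\varphi|\le1$ such that
$|\varphi(x)-\varphi(x')|\le|x-x'|$ whenever $x-x'\in E$. For $n\ge0$ put
$$
\Delta_n(\nu,\nu')=\sup_{\varphi\in\Phi}
\Bigl|\int\varphi\circ T^n\,d(\nu-\nu')\Bigr|.
$$
Let $D_n$ be the supremum of $\Delta_n$ over pairs of proper families, and put
$D_n=2$ for $n<0$. Suppose that $|\nu|=|\nu'|\le p$ and
$Z(\nu),Z(\nu')\le\Lambda p$. Then
\begin{equation}\label{Recover}
\Delta_n(\nu,\nu')\le pD_{n-k}\qquad\text{whenever }\theta^k(\Lambda+Z_0)\le1.
\end{equation}
Indeed, add $(p-|\nu|)\nu_0$ to both families and divide by $p$. By Lemma
\ref{Growth} they are proper after $k$ steps.

We first show that $D_n$ decays exponentially. Take $Q$ from (C) for the above
$\delta$. The number $\eps$, and with it $N$ and $y$, will be fixed in a moment.
Let $F$ and $F+h$ be translates of $Q$ in $\X$, where $h\in E$ and $|h|\le2\eps$.
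Let $G_j$ be the set of $x\in F$ for which the digits of $x$ and $x+h$ first
differ at step $j$. For such $x$ we have $|\ell(T^jx)|\ge1/2-|A^jh|$. By
\eqref{Rate}, \eqref{Slab} and Lemma \ref{Growth},
$$
|G_j|/|Q|\le p_j:=C_2\,\eps\,\theta^j,
$$
where $C_2$ depends on $Q$ but not on $\eps$. Fix $\eps$ with
$\sum_{j\ge1}p_j\le1/2$.

The set $G_j$ splits, according to the two strings of $j$ digits, into
exponentially many convex sets, each of surface area at most $|\partial Q|$.
Hence \eqref{Recover} applies to the measures on $G_j$ and $G_j+h$, divided by
$|Q|$, with $p=p_j$ and $k=Jj$ for a constant integer $J$. A pair of points whose
first $n$ digits agree is mapped by $T^n$ to a pair with difference $A^nh$.
Therefore
\begin{equation}\label{Pair}
\Delta_n\Bigl(\frac{\lambda_F}{|Q|},\frac{\lambda_{F+h}}{|Q|}\Bigr)
\le\sum_{j\ge1}p_jD_{n-Jj}+2C_0\eps\theta^n.
\end{equation}

Now let $\nu$ be proper. Each good piece contains a parallelepiped as in (C), of
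volume $M^{-N}|Q|$. Put $\kappa=M^{-N}|Q|/(2\omega)\le1/2$. By \eqref{Good} we can
write $\nu=\kappa\nu_1+\nu_2$, where $T^N\nu_1$ is a convex combination of the
normalized measures on cubes $y+h+Q$ with $h\in E$, $|h|\le\eps$. The complement
of a parallelepiped in a piece splits into at most $2u$ convex sets. So $\nu_2$ is
a family of mass $1-\kappa$ with $Z(\nu_2)\le(2u+1)Z_0$. Decompose a second proper
family in the same way. From \eqref{Recover} and \eqref{Pair} we obtain, for a
constant $k_1\ge1$ and all $n\ge N$,
$$
D_n\le(1-\kappa)D_{n-k_1}+\kappa\sum_{j\ge1}p_jD_{n-N-Jj}+O(\theta^n).
$$
The coefficients add up to at most $1-\kappa/2$, and $p_j$ decays exponentially.
Thus for $\rho\in(\theta,1)$ close to $1$,
$$
(1-\kappa)\rho^{-k_1}+\kappa\sum_{j\ge1}p_j\rho^{-N-Jj}\le1-\kappa/4,
$$
and induction gives $D_n=O(\rho^n)$.

Since $Z(T^k\nu_0)$ is bounded, \eqref{Recover} gives
$\Delta_n(\nu_0,T^k\nu_0)=O(\rho^n)$ uniformly in $k$. So $T^n\nu_0$ converges
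weakly to a probability measure $\mu$ on the closed cube. By \eqref{Slab}, $\mu$
gives no mass to $\partial\X$ or to the discontinuities of $T$. Hence $\mu$ is
invariant, and every $T^n$ is continuous $\mu$-almost everywhere. Let $\varphi$ be
Lipschitz with $\int\varphi\,d\mu=0$. Comparing a family $\nu$ with $|\nu|\nu_0$,
we get
\begin{equation}\label{Conv}
\int\varphi\circ T^n\,d\nu=O(\rho^n),
\end{equation}
uniformly over families with bounded $|\nu|$ and $Z(\nu)$.

Let $\psi$ be Lipschitz as well, and let $\nu$ be a family. Cut $T^i\nu$ according
to $k=\lfloor n/2\rfloor$ digits. The parts have diameter $O(\theta^k)$, so at a
cost $O(\theta^k)$ we may replace $\psi$ by a constant on each of them. The image
of the resulting signed measure under $T^k$ is a difference of two families with
bounded mass and bounded $Z$. By \eqref{Conv},
\begin{equation}\label{Corr}
\int\psi\circ T^i\cdot\varphi\circ T^{i+n}\,d\nu=O(\rho^{n/2})
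\quad\text{uniformly in }i.
\end{equation}
Taking $\nu=\nu_0$ and $i\to\infty$ proves (ii).

Next take $\psi=\varphi$ and $\nu=\lambda_F$. Then \eqref{Corr} shows that
$\frac1n\sum_{i<n}\varphi\circ T^i$ has mean square $O(1/n)$ on $F$. It therefore
tends to $0$ almost everywhere on $F$ along the squares $n=j^2$, and hence along
all $n$, as $\varphi$ is bounded. Fubini's theorem over the translates of $V$ and
a countable dense set of test functions give (i).

If $f$ is expanding, then $E=0$ and $\Phi$ consists of all Borel functions bounded
by one. So $T^n\nu\to\mu$ in total variation for every family of mass one, and
$\mu$ is absolutely continuous. By approximation the same convergence holds for
every absolutely continuous probability measure $\nu$. This gives uniqueness and
exactness.
\end{proof}

\section{Proof of Theorem \ref{Exp}}\label{PExp}

Here $V=\R^m$ and $M=|a_0|$. Put $r=1/(2M)$. Since $M>2+e$, we can choose $s$ and
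$\eta>0$ with
\begin{equation}\label{Room}
s>\frac e{2M},\qquad 2r+s+(1+2C_0)\eta<\frac12.
\end{equation}
We follow paths backward in time. Let $\pi(x)=x_1$. When $y_n$ is given, the last
$m-1$ coordinates of $y_{n-1}$ are determined, and $\pi(y_{n-1})$ may be any
element of a certain coset of $M^{-1}\Z$. So from any point $y_k$ there is a path
$(y_n)_{n\le k}$ with $|\pi(y_n)|\le r$ for all $n<k$. We call such a path
{\it narrow}.

Fix $q\in\R^m$. Call a path $(z_n)_{n\le0}$ {\it admissible} if $z_0=q$ and
$|\pi(z_n)|<1/2$ for all $n<0$. Call a path $y$ {\it reachable} if
$z_n-y_n\to0$ as $n\to-\infty$ for some admissible $z$.

\begin{lem}\label{Back}
Every path $(y_n)_{n\in\Z}$ in $[-s,s]^m$ is reachable.
\end{lem}

\begin{proof}
Let $\RR$ be the set of reachable narrow paths. It contains the narrow paths from
$q$. Narrow paths lie in $[-r,r]^m$ at all sufficiently negative times. So there
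is a bound on the size of a subset of $\RR$ in which any two members $y,\tilde y$
satisfy $\liminf_{n\to-\infty}|y_n-\tilde y_n|\ge\eta$. Take a maximal such subset,
and replace each member by an admissible path asymptotic to it. We obtain finitely
many admissible paths $z^i$ such that every $y\in\RR$ is within $\eta$ of some
$z^i$ at infinitely many negative times. Fix $k<0$ such that
$|\pi(z^i_n)|\le r+\eta$ for all $i$ and all $n<k$.

Let $(y_n)_{n\le k}$ belong to $\RR$. We claim that every path $(y'_n)_{n\le k}$
with
$$
|y'_k-y_k|<\eta,\qquad|\pi(y'_n)|\le s\quad(n<k)
$$
is reachable. Choose $z=z^i$ and $l<k$ with $|z_l-y_l|<\eta$, and glue the three
paths
$$
y'_n\quad(n\le l),\qquad z_n-y_n+y'_n\quad(l\le n\le k),\qquad
z_n\quad(k\le n\le0).
$$
Both mismatches are smaller than $\eta$. As $E=0$, the glued path coincides with
$z$ for $n\ge k$. For $n<k$ its first coordinate has modulus at most
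$2r+s+(1+2C_0)\eta<1/2$. So it is admissible, and it is asymptotic to $y'$. This
proves the claim.

The set of endpoints $y_k$ of the paths $(y_n)_{n\le k}$ in $\RR$ is nonempty.
Since $r\le s$, the claim shows that it contains its own $\eta$-neighborhood.
Hence it is all of $\R^m$. One more use of the claim proves the lemma.
\end{proof}

Let $U$ be a nonempty open subset of the interior of $\X$. By Proposition
\ref{Steer}(b) there is an orbit $(x_n)_{n\ge0}$ which starts in $U$, stays in a
compact subset of the interior of $\X$, and lies in $[-s,s]^m$ for large $n$.
Suppose that there are $n_j\to\infty$ and $q_j\in\X\setminus T^{n_j}(U)$. Passing
to a subsequence, we may assume that $q_j\to q$ and that $x_{n_j+n}\to y_n$ for
every $n\in\Z$. Then $y$ is a path in $[-s,s]^m$. By Lemma \ref{Back} it is
asymptotic to an admissible path $z$ ending at $q$.

Given $\gamma>0$, fix $l<0$ with $|z_l-y_l|<\gamma$. For large $j$ the path
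$$
z'_n=z_n+A^n(q_j-q)\qquad(l\le n\le0)
$$
has $|\pi(z'_n)|<1/2$ for $n<0$ and ends at $q_j\in\X$. So it lies in $\X$. Also
$|z'_l-x_{n_j+l}|<\gamma$ for large $j$. Glue $(x_{n_j+n})_{-n_j\le n\le l}$ to
$z'$. This leaves $z'$ unchanged and moves the first part by at most $C_0\gamma$.
For small $\gamma$ the result starts in $U$ and lies in $\X$. Thus
$q_j\in T^{n_j}(U)$, a contradiction. We have proved that $T^n(U)=\X$ for all large
$n$.

To verify (C), let $\delta>0$. Choose finitely many open cubes $U_i\subset\X$ such
that each $\delta$-disc in $\X$ contains one of them, and choose $N$ with
$T^N(U_i)=\X$ for all $i$. Cut the $U_i$ according to $N$ digits. The images of the
parts are finitely many polytopes. Take an interior point $y$ of $\X$ which lies
on none of their boundaries. A small cube $y+Q$ around $y$ is then contained, for
each $i$, in the image of one part of $U_i$. So (C) holds with $h=0$, and
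Proposition \ref{Measure} applies.

Finally take $\delta=1/(2Z_0)$ and the corresponding $N$. Every good piece is
mapped onto $\X$ by $T^N$. By \eqref{Good}, the density of $T^{n+N}\nu_0$ is at
least $M^{-N}/(2\omega)$ almost everywhere for all large $n$. The same bound holds
for the limit $\mu$. \qed

\section{Proof of Theorem \ref{Hyp}}\label{PHyp}

Now a point need not have preimages, so we work forward in time. Proposition
\ref{Steer}(a) takes the place of the narrow paths. Since $M>3e$, we can choose $s$
and $\eta>0$ with
$$
s>\frac e{2M},\qquad 3s+(1+2C_0)\eta<\frac12.
$$
Call a path {\it central} if it is defined and satisfies $|\ell(y_n)|\le s$ for all
large $n$.

\begin{lem}\label{Forward}
Let $y$ be a central path, $p\in\R^m$ and $\delta>0$. There is a path
$(z_n)_{n\ge0}$ with $z_n-y_n\to0$ and
\begin{equation}\label{Adm}
z_0\in p+V,\qquad|z_0-p|<\delta,\qquad|\ell(z_n)|<1/2\quad(n\ge1).
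\end{equation}
\end{lem}

\begin{proof}
Let $\RR$ be the set of central paths for which the conclusion holds. It is
nonempty by Proposition \ref{Steer}(b). Central paths eventually lie in
$[-s,s]^m$. As in Lemma \ref{Back}, we find finitely many paths $z^i$, each
satisfying \eqref{Adm} and asymptotic to a member of $\RR$, such that every member
of $\RR$ is within $\eta$ of some $z^i$ at infinitely many positive times. Fix
$n_0$ with $|\ell(z^i_n)|\le s+\eta$ for all $i$ and all $n>n_0$.

For $k>n_0$ and $q\in\R^m$, let $\Y_k(q)$ be the set of paths $(y_n)_{n\ge k}$ with
$$
y_k\in q+K,\qquad|\ell(y_n)|\le s\quad(n>k).
$$
It is nonempty by Proposition \ref{Steer}(a). We claim that for all large $k$,
\begin{equation}\label{Spread}
\Y_k(q)\cap\RR\ne\emptyset\ \text{ and }\ |q'-q|<\eta
\quad\text{imply}\quad\Y_k(q')\subset\RR.
\end{equation}

Let $y\in\Y_k(q)\cap\RR$ and $y'\in\Y_k(q')$. Write $y_k=q+v$ and $y'_k=q'+v'$ with
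$v,v'\in K$. Choose $z=z^i$ and $l>k$ with $|z_l-y_l|<\eta$. Let $\tilde z$ be
obtained by gluing
\begin{align*}
&z_n+A^{n-k}(v'-v)&&(0\le n\le k),\\
&z_n-y_n+y'_n&&(k\le n\le l),\\
&y'_n&&(n\ge l).
\end{align*}
The mismatches are $q'-q$ and $y_l-z_l$, both smaller than $\eta$. By the
definition of $K$ we have $|\ell_{n-k}(v'-v)|\le2s$ for $n\le k$. Therefore
$$
|\ell(\tilde z_n)|\le3s+(1+2C_0)\eta<\frac12\qquad(n>n_0).
$$
For $0\le n\le n_0$ the difference $\tilde z_n-z_n$ lies in $V$. It is
$O(\theta^{k-n_0})$, uniformly in all our choices, because $K$ is bounded. The
inequalities in \eqref{Adm} are strict and there are finitely many $z^i$. So
$\tilde z$ satisfies \eqref{Adm} once $k$ is large. Since
$\tilde z_n-y'_n\to0$, we get $y'\in\RR$, which proves \eqref{Spread}.

For large $k$, the tail of a given central path $y$ belongs to $\Y_k(y_k)$. In
particular the set of $q$ with $\Y_k(q)\cap\RR\ne\emptyset$ is nonempty for large
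$k$. By \eqref{Spread} it is all of $\R^m$, and $\Y_k(q)\subset\RR$ for every $q$.
Hence every central path belongs to $\RR$.
\end{proof}

It remains to verify (C). Fix a central path $y$ and $\delta>0$. For a point $p$ of
the closed cube, apply Lemma \ref{Forward} with $\delta/4$. The resulting path
satisfies $\sup_{n\ge1}|\ell(z_n)|<1/2$, because it is asymptotic to $y$. For a
nearby point $p+h$ use the path $z_n+A^nh_E$, which starts in $p+h+V$. By
compactness there is $\gamma>0$ such that every $p\in\X$ has a path $z$ with
$$
z_0\in p+V,\qquad|z_0-p|<\delta/2,\qquad
|\ell(z_n)|\le1/2-\gamma\quad(n\ge1),
$$
and such that $z_n-y_n\to0$ uniformly in $p$.

Choose $t>0$ with $2C_0t<\min\{\gamma,\delta/2\}$, and let $Q$ be a cube in the ball
of radius $t$ about the origin of $V$. Given $\eps$, take $N$ so large that
$h=z_N-y_N$ satisfies $|h_V|\le t$ and $|h_E|\le\eps$ for all $p$. The
parallelepiped
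$$
z_0+A^{-N}(Q-h_V)
$$
lies in the $\delta$-disc about $p$. By \eqref{Rate}, the paths from its points
with the digits of $z$ stay at distance less than $\gamma$ from $z$ up to time $N$.
So they are orbits, and the image under $T^N$ is $y_N+h_E+Q$. This is (C), and
Proposition \ref{Measure} completes the proof. \qed

\section{Proof of Corollaries}

\begin{proof}[Proof of Corollary \ref{Rot}]
An invariant measure is carried by the image, so the condition is necessary.
Assume that the image has full measure. We show that the map has the form
\eqref{T} up to a null set. This is clear for $m=1$, so let $m\ge2$.

In lattice coordinates centered at the center of $\mathcal P$, the map is
$x\mapsto Bx+g$ modulo $\Z^m$ on $\X$, where $B$ is conjugate to $\beta R$. The
convex set $B\X+g$ has volume greater than one. So its interior meets the interiors
of two lattice translates of $\X$ which share a facet. By \eqref{Col}, $\eta$ is a
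coordinate vector up to sign, and we may assume that it is the last one.

Let $P(x)$ consist of the first $m-1$ coordinates of $Bx+g$. By \eqref{Col}, $P$
maps $\overline\X$ into $I=[-1/2,1/2]^{m-1}$. Since the image has full measure, the
chord of $B\overline\X+g$ over almost every point of $I$ has length at least one.
By compactness this holds over every point. Thus $P(\overline\X)=I$, and every
fiber of $P$ in $\overline\X$ is a nondegenerate segment. The fiber over a vertex of
$I$ is a face of $\overline\X$, and hence an edge. So $P$ is independent of some
coordinate $x_j$, and it maps the cube of the other coordinates bijectively onto
$I$. It follows that
$$
P(x)_i=\pm x_{\tau(i)}\qquad(i<m)
$$
for a permutation $\tau$ of $\{1,\dots,m\}$ with $\tau(m)=j$.

A cycle of $\tau$ not containing $m$ would give an eigenvalue of $B$ of modulus
one. Therefore $\tau$ is a single cycle. After renumbering the first $m-1$
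coordinates and changing their signs, we have $P(x)=(x_2,\dots,x_m)$. Outside
finitely many hyperplanes the map is now \eqref{T}, where $f$ is the characteristic
polynomial of $\beta R$. It is expanding with $|a_0|=\beta^m$, and Theorem
\ref{Exp} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Ex}]
(a) We have
$$
\zeta(x-\overline\zeta y)
=\bigl((\zeta+\overline\zeta)x-|\zeta|^2y\bigr)-\overline\zeta x.
$$
In the coordinates $(y-1/2,x-1/2)$ the map is therefore \eqref{T} with
$f=(z-\zeta)(z-\overline\zeta)$. Apply Theorem \ref{Exp}.

(b) For fixed $x_2,\dots,x_m$, the last coordinate of $Tx$ is uniformly distributed
when $x_1$ is. Hence the Lebesgue measure is invariant. Integrating (i) of Theorem
\ref{Hyp} over $\X$ shows that it equals $\mu$.
\end{proof}

\end{document}
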